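\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\area}{\operatorname{Area}}

\begin{document}

\title{Abelian subgroups of higher-dimensional Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the classification of abelian subgroups to the spherical and Euclidean types for a class of Artin groups containing those with $\CAT$ Deligne complex and those of type FC. For every Artin group, we classify the free abelian subgroups acting properly and cocompactly on a top-dimensional flat of the Deligne complex.
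\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set $S$ with exponents $m_{st}=m_{ts}\in\{2,3,\ldots,\infty\}$ for distinct $s,t\in S$. They define the \emph{Artin group}
$$A_S=\langle S\mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\ \text{ for } m_{st}<\infty\rangle$$
and the Coxeter group $W_S$. Each $T\subseteq S$ generates a copy of $A_T$, and $A_T\cap A_{T'}=A_{T\cap T'}$ \cite{L}. The conjugates of the $A_T$ are the \emph{parabolic} subgroups.

Call $s,t$ \emph{adjacent} if $m_{st}\geq 3$. This splits each $T\subseteq S$ into \emph{components}, and $T$ is \emph{irreducible} if it has exactly one. Let $T^\perp$ be the set of elements of $S-T$ adjacent to no element of $T$. If $W_T$ is finite, then $T$ and the conjugates of $A_T$ are \emph{spherical}. An irreducible nonspherical $T$ is \emph{Euclidean} if $W_T$ is an affine Weyl group, and \emph{indefinite} otherwise. The \emph{dimension} of $A_S$ is the largest size of a spherical subset. It equals the dimension of the modified Deligne complex $\Phi=\Phi_S$ of Charney and Davis \cite{CD}, which we always equip with the Moussong metric. An \emph{$n$-flat} is an isometrically embedded copy of $\R^n$.

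Martin and Przytycki proved that in dimension two a virtually $\Z^2$ subgroup stabilises a vertex, a standard tree, or a $2$-flat of $\Phi$, and they listed the subgroups $\Z^2$ acting properly on a $2$-flat \cite[Thms~A and~B]{MP}. Here we carry out both steps for abelian subgroups in arbitrary dimension. The second step needs no hypothesis on $A_S$. For the first we assume:
\begin{equation}
\tag{$*$}
\Phi_T \text{ is } \CAT \text{ for each indefinite } T\subseteq S \text{ with all exponents finite.}
\end{equation}
This is vacuous in \emph{type FC}, where each subset with all exponents finite is spherical. It also holds whenever $\Phi$ is $\CAT$. Charney and Davis conjectured that $\Phi$ is always $\CAT$, and proved it in dimension two. It is also known in dimension three if there is no subset of type $H_3$ \cite{C2}, \cite[Thm~5.13]{GH}, and in all dimensions for \emph{locally reducible} groups, whose irreducible spherical subsets have size at most two \cite{C1}.

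\begin{theoremalph}
\label{thm:abelian}
Assume $(*)$. Each abelian subgroup of $A_S$ is conjugate into a product $H_1\times\cdots\times H_k$ of abelian groups $H_i\subseteq A_{U_i}$, where the $U_i$ are the components of some $U\subseteq S$, and for each $i$:
\begin{enumerate}[(i)]
\item $U_i$ is spherical or Euclidean, or
\item $H_i=E\times\langle h\rangle$, where $E$ lies in a spherical parabolic subgroup of $A_{U_i}$ normalised by $h$.
\end{enumerate}
\end{theoremalph}

If $A_S$ is locally reducible, then the groups $A_{U_i}$ in (i) have dimension at most two and are covered by \cite{MP}. In general we do not analyse the factors in (i), except in Theorem~\ref{thm:flats} below.

We deduce Theorem~\ref{thm:abelian} from a description of centralisers. Write $Z_T(g)$ for the centraliser of $g$ in $A_T$. An element of $A_T$ is \emph{essential} if it lies in no proper parabolic subgroup of $A_T$.

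\begin{theoremalph}
\label{thm:centraliser}
Assume $(*)$.
\begin{enumerate}[(i)]
\item Each element of $A_S$ has a conjugate $g=g_0g_1\cdots g_k$ with
$$Z_S(g)=Z_{U^\perp}(g_0)\times Z_{U_1}(g_1)\times\cdots\times Z_{U_k}(g_k).$$
Here $U_1,\ldots,U_k$ are the components of some $U\subseteq S$ and are nonspherical, $g_i$ is essential in $A_{U_i}$ for $i\geq 1$, and $g_0$ lies in a spherical parabolic subgroup of $A_{U^\perp}$.
\item If $S$ is indefinite and $g$ is essential in $A_S$, then $Z_S(g)$ normalises a spherical parabolic subgroup $P$ such that $Z_S(g)=(Z_S(g)\cap P)\rtimes\Z$.
\end{enumerate}
\end{theoremalph}

In particular, the centraliser in (ii) is cyclic unless $g$ normalises a nontrivial spherical parabolic subgroup. When $\Phi$ is $\CAT$, the proofs of Theorems~\ref{thm:abelian} and~\ref{thm:centraliser} rely only on published results. To pass to $(*)$, we also use the recent preprint \cite{O} on intersections of parabolic subgroups.

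The second step requires some notation. Let $U$ be Euclidean with $|U|\geq 3$. Then $W_U$ is the affine Weyl group of a reduced irreducible root system $R$, with simple roots $\Pi$ and coroot lattice $\Lambda$. Each $\alpha\in\Pi$ corresponds to a generator $s_\alpha\in U$. There is a homomorphism $\lambda\mapsto x^\lambda$ from $\Lambda$ to $A_U$, going back to Bernstein, that sends each dominant $\lambda$ to the element spelled by a reduced word for the translation by $\lambda$ (see \cite[\S3.2]{Mac} or Section~\ref{sec:class}). Choose a set $I\subseteq \Pi$ of pairwise orthogonal roots, and a periodic function $\kappa_\alpha\colon\Z\to\Z-\{0\}$ for each $\alpha\in I$. Define $r_{\alpha,j},u_{\alpha,j}\in A_U$ for $j\in\Z$ by
$$r_{\alpha,0}=s_\alpha,\quad r_{\alpha,j+1}r_{\alpha,j}=x^{\alpha^\vee},\qquad u_{\alpha,0}=1,\quad u_{\alpha,j}=u_{\alpha,j-1}\,r_{\alpha,j}^{\,\kappa_\alpha(j)-1},$$
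and set
$$H(I,\kappa)=\Big\{\Big(\prod_{\alpha\in I}u_{\alpha,\alpha(\lambda)}\Big)x^\lambda\ :\ \lambda\in\Lambda,\ \kappa_\alpha(\,\cdot+\alpha(\lambda))=\kappa_\alpha\text{ for all }\alpha\in I\Big\}.$$

\begin{theoremalph}
\label{thm:flats}
Let $A_S$ be any Artin group, of dimension $n$, and let $H\cong\Z^n$ be a subgroup acting properly on an $n$-flat of $\Phi$. Then $H$ is conjugate into a product $H_1\times\cdots\times H_k$ with $H_i\subseteq A_{U_i}$, where the $U_i$ are the components of some $U\subseteq S$, and for each $i$:
\begin{enumerate}[(a)]
\item $A_{U_i}$ is free and $H_i$ is cyclic, or
\item $U_i$ is Euclidean with $|U_i|\geq3$, and $H_i$ is one of the $H(I,\kappa)$.
\end{enumerate}
Conversely, each $H(I,\kappa)\subseteq A_U$ is a free abelian group of rank $|U|-1$ acting properly on a flat of that dimension in $\Phi_U$.
\end{theoremalph}

The case $n=2$ corresponds to \cite[Thm~B]{MP}, see Remark~\ref{rem:two}. Theorem~\ref{thm:abelian} is modelled on Krammer's theorem for Coxeter groups \cite[Thm~6.8.2]{K}. Centralisers were described by Servatius for right-angled Artin groups \cite{S}, and by Vaskou and Martin--Vaskou in large type \cite{V,MV}.

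The main geometric statement is Proposition~\ref{prop:plane}. It says that a $2$-flat involving an irreducible set of generators involves a Euclidean one. Results of this kind for Davis complexes and buildings are due to Caprace and Haglund \cite{CH}, who work with separating walls. These are not available in $\Phi$. We use instead convex functions recording how a flat bends, building on Moussong's study of almost negative matrices \cite{Mou}.

\smallskip
\noindent\textbf{Organisation of the article.} Section~\ref{sec:complex} puts coordinates on $\Phi$, and Section~\ref{sec:bend} describes their behaviour along geodesics. We apply this to flats in Section~\ref{sec:planes}. Theorem~\ref{thm:centraliser} for $\CAT$ complexes is proved in Section~\ref{sec:cent}. Its general case and Theorem~\ref{thm:abelian} follow in Section~\ref{sec:infty}. Section~\ref{sec:class} contains the proof of Theorem~\ref{thm:flats}.

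\section{Modified Deligne complex}
\label{sec:complex}

Let $V=\R^S$, with basis $(e_s)$ and the symmetric bilinear form given by $B(e_s,e_s)=1$ and $B(e_s,e_t)=-\cos\frac{\pi}{m_{st}}$. We write $v\geq0$ if all the coordinates $v_s$ are nonnegative. Let $V_T$ be the span of the $e_t$ with $t\in T$, and let $V^T$ be its orthogonal complement. The following facts are standard \cite[Ch.~V]{Bou}. A set $T$ is spherical if and only if $B$ is positive definite on $V_T$, and then the inverse of the matrix of $B|_{V_T}$ has nonnegative entries. An irreducible $T$ is Euclidean if and only if $V_T\cap V^T$ contains a nonzero vector $v\geq 0$.

Define
$$K=\{a\in V: a\geq0,\ \supp a\text{ is spherical},\ B(a,e_s)\leq1\text{ for all }s\in S\}.$$
For spherical $T$, let $\rho_T\in V_T$ satisfy $B(\rho_T,e_t)=1$ for all $t\in T$. The map $a\mapsto\rho_T-a$ identifies $K\cap V_T$ with the part of the Coxeter polytope $\operatorname{conv}(W_T\rho_T)$ in the fundamental Weyl chamber. So $K$, with the path metric $d_K$ induced by $B$ on the cells $K\cap V_T$, is the Davis chamber with the Moussong metric. For $a\in K$ put
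$$T(a)=\supp a,\qquad J(a)=\{s\in S:B(a,e_s)=1\}.$$
Since $B(a,e_s)\leq a_s$, we have $a_s\geq1$ for $s\in J(a)$. In particular $J(a)\subseteq T(a)$. For $a'$ near $a$ we have $J(a')\subseteq J(a)$ and $T(a')\supseteq T(a)$.

\begin{defin}
Let $G$ be a group generated by subgroups $G_T$, indexed by the spherical $T$, with $G_T\subseteq G_{T'}$ for $T\subseteq T'$. The associated \emph{$K$-complex} $X$ is the quotient of $G\times K$ in which $[g,a]=[g',a]$ whenever $g^{-1}g'\in G_{J(a)}$. The images of the sets $\{g\}\times K$ are its \emph{chambers}. We denote the projection $X\to K$ by $a$, and write $T(p),J(p)$ for $T(a(p)),J(a(p))$.
\end{defin}

Taking $G_T=A_T$ in $A_S$ gives $\Phi$, and taking $G_T=W_T$ in $W_S$ gives the Davis complex $\Sigma$. The path metric of a $K$-complex is
\begin{equation}
\label{eq:dist}
d([g,a],[g',a'])=\inf\sum_{j=1}^N d_K(a^{j-1},a^j),
\end{equation}
taken over the sequences $a=a^0,\ldots,a^N=a'$ with $g^{-1}g'\in G_{J(a^0)}\cdots G_{J(a^N)}$. The map $a$ is Lipschitz.

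A $K$-complex has finitely many shapes of cells. Hence it is a complete geodesic space, small balls are balls in Euclidean cones, and each geodesic segment is a concatenation of segments in cells, whose number is bounded in terms of its length \cite[Ch.~I.7]{BH}. A small ball around $p$ contains no other point of $a^{-1}(a(p))$, so orbits are discrete. If $\Phi$ is $\CAT$, then each element of $A_S$ has a fixed point or an axis \cite{B}.

For $U\subseteq S$ we identify $\Phi_U$ with the image of $A_U\times(K\cap V_U)$ in $\Phi$. Its stabiliser is $A_U$, and its translates are the connected components of $a^{-1}(V_U)$. If $g\Phi_Y$ meets $\Phi_U$, then $g\in A_UA_Y$. In its own path metric, $\Phi_U$ is the product of the complexes of the components of $U$.

If a parabolic subgroup is contained in another one, $P$, then it is a parabolic subgroup of the Artin group $P$ \cite[Thm~1.1]{BP}. Hence chains of parabolic subgroups have length at most $|S|$. In a spherical Artin group, the intersection of two parabolic subgroups is parabolic \cite[Thm~9.5]{CGGW}. The following consequence is proved as in \cite[Thm~3.1]{MW}.

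\begin{lem}
\label{lem:fix}
If $\Phi$ is $\CAT$, then the pointwise stabiliser of a nonempty subset of $\Phi$ is a spherical parabolic subgroup.
\end{lem}

\begin{proof}
An element fixing two points fixes the geodesic between them. So the pointwise stabiliser of a pair has the form $P_0\cap\cdots\cap P_N$, where the $P_j$ are spherical parabolic subgroups and consecutive ones are nested. If $P_0\cap\cdots\cap P_j$ is parabolic, then so is its intersection with $P_{j+1}$, since both lie in the larger of $P_j,P_{j+1}$. This settles the case of a pair. For an arbitrary set containing a point $p$, we obtain an intersection of parabolic subgroups of the stabiliser of $p$. By the bound on chains it reduces to a finite one.
\end{proof}

\section{Bending lemma}
\label{sec:bend}

For spherical $T$, let $\pi_T\colon V\to V^T$ be the projection with kernel $V_T$. The vectors $\bar e_s=\pi_T(e_s)$ with $s\notin T$ form a basis of $V^T$. Since the inverse matrix of $B|_{V_T}$ is nonnegative, we have $\bar e_s\geq 0$. Hence $B(\bar e_s,\bar e_r)=B(\bar e_s,e_r)\leq 0$ for distinct $s,r\notin T$. Let $C_T$ be the union of the simplicial cones spanned by the sets $\{\bar e_s:s\in Q\}$, where $Q\subseteq S-T$ and $T\cup Q$ is spherical. We give it the path metric induced by $B$.

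Let $p$ be a point of a $K$-complex $X$, and put $T=T(p)$, $J=J(p)$. The points of $K$ near $a(p)$ are those of the form
\begin{equation}
\label{eq:local}
a=a(p)+z-y+b,
\end{equation}
with small $z\in V_T\cap V^J$, $b\in C_T$, and $y\in V_J$ satisfying $B(y,e_s)\geq0$ for all $s\in J$. Note that $y\geq0$ and $b=\pi_T(a)$, and that $J(a)$ depends only on $y$. Thus a small ball around $p$ is isometric to a ball around the apex in the product
$$(V_T\cap V^J)\times D\times C_T,$$
where the cone $D$ is glued from copies of the Weyl chamber of $W_J$. A geodesic in a product projects to a geodesic of constant speed in each factor.

\begin{defin}
Let $\gamma$ be a geodesic in $X$ with an interior point $p=\gamma(0)$. The \emph{bend} of $\gamma$ at $p$ is the jump at $0$ of the derivative of $\pi_{T(p)}\circ a\circ\gamma$.
\end{defin}

\begin{lem}
\label{lem:bend}
The bend $\nu$ of $\gamma$ at $p$ has the following properties.
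\begin{enumerate}[(i)]
\item We have $\nu\geq0$ and $\supp\nu\subseteq\bigcup_tT(\gamma(t))$. If $\nu=0$, then $T(\gamma(t))$ is constant near $0$.
\item We have $B(\nu,e_s)\leq0$ for all $s\in S$, with equality for $s\in T(p)$.
\item The derivative of $a\circ\gamma$ jumps at $0$ by $\nu-y$, for some $y\geq 0$ in $V_{J(p)}$.
\end{enumerate}
\end{lem}

For (ii) we need a version of an inequality of Moussong \cite{Mou}, of which we include a proof.

\begin{lem}
\label{lem:moussong}
For $b,b'\in C_T$ we have $d(b,b')^2\leq B(b'-b,b'-b)$.
\end{lem}

\begin{proof}
Here coordinates and supports refer to the basis $(\bar e_s)$ of $V^T$. For $v\geq 0$ let
$$M(v)=\{c\geq0: B(c,\bar e_s)\geq B(v,\bar e_s)\text{ for all }s\notin T\}.$$
This closed set contains $v$. It is stable under coordinatewise minimum, because $B(\bar e_s,\bar e_r)\leq0$ for $s\neq r$. So it has a least element $c(v)\leq v$. Let $Q=\supp c(v)$.

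For $s\in Q$ we have $B(c(v)-v,\bar e_s)=0$, as otherwise we could decrease the $s$-coordinate. Moreover, $B$ is positive definite on the span of $\{\bar e_s:s\in Q\}$. Indeed, otherwise the Perron--Frobenius theorem gives a nonzero $\delta\geq0$ in that span with $B(\delta,\bar e_s)\leq0$ for all $s$, and we could subtract a small multiple of $\delta$. Hence $c(v)$ lies in $C_T$ and is the orthogonal projection of $v$ to that span. If $v\in C_T$, then $w=v-c(v)\geq0$ has support in $\supp v$ and satisfies $B(w,w)\leq0$, so $c(v)=v$.

Put $v(t)=(1-t)b+tb'$ and $\sigma(t)=c(v(t))$. The conditions defining $M(v)$ are linear in $(c,v)$, so the coordinates of $\sigma$ are convex, and hence continuous on $(0,1)$. Any limit of $\sigma$ at $0$ lies in $M(b)$ and is at most $b$, so it equals $b$. The same applies at $1$. Thus $\sigma$ is a path in $C_T$ from $b$ to $b'$. It is piecewise linear, since at each time it agrees with one of finitely many orthogonal projections of $v(t)$. On each piece $\dot\sigma$ is an orthogonal projection of $b'-b$. Therefore
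$$d(b,b')^2\leq\int_0^1B(\dot\sigma,\dot\sigma)\,dt=\int_0^1B(\dot\sigma,b'-b)\,dt=B(b'-b,b'-b).$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bend}]
Let $T=T(p)$. For small $t\geq0$, the point $\gamma(\pm t)$ has coordinates $\pm tz$, $ty^\pm$, $tb^\pm$ in \eqref{eq:local}. So $\nu=b^++b^-$. This gives (i), the equality in (ii), and (iii) with $y=y^++y^-$.

Let $s\notin T$. If $T\cup\{s\}$ is not spherical, then $\nu_s=0$, and so $B(\nu,e_s)\leq0$. Otherwise $\bar e_s\in C_T$. The vectors $b^\pm$ have the same norm $c$, which we can assume to be positive, and $d(b^+,b^-)=2c$. By Lemma~\ref{lem:moussong}, for $\varepsilon>0$ we have
$$2c\leq d(b^+,\varepsilon\bar e_s)+d(\varepsilon\bar e_s,b^-)\leq2c-\tfrac{\varepsilon}{c}B(\nu,e_s)+O(\varepsilon^2).$$
Hence $B(\nu,e_s)\leq0$.
\end{proof}

\begin{rem}[compare {\cite[Lem~5.1]{C1}}]
\label{rem:convex}
By (i) and (iii), $a_s$ is convex along any geodesic on which $a_s<1$. So $\Phi_U$ is locally convex in $\Phi$. If $\Phi$ is $\CAT$, then $\Phi_U$ is therefore convex and $\CAT$. In particular $(*)$ holds.
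\end{rem}

\begin{lem}
\label{lem:potential}
Let $F\subseteq X$ be an isometrically embedded line, closed strip, or plane. There is a locally piecewise linear map $\beta\colon F\to V$ such that $\beta-\pi_{T(p)}\circ a$ is affine near each $p\in F$. For each $s\in S$, the functions $\beta_s$ and $\eta_s=-B(\beta,e_s)$ are convex.
\end{lem}

\begin{proof}
Take a small polygonal neighbourhood of $p$ in $F$. Its boundary consists of finitely many segments in cells, and short geodesics from $p$ are radial. So near $p$ the set $F$ is a finite union of sectors, each embedded linearly in a cell.

For $q$ near $p$ we have $J(q)\subseteq T(p)\subseteq T(q)$, so $\pi_{T(p)}-\pi_{T(q)}$ vanishes on $V_{J(q)}$ and on $V^{T(q)}$. In the coordinates \eqref{eq:local} at $q$, the map $(\pi_{T(p)}-\pi_{T(q)})\circ a$ is thus an affine function of $z$. Hence it is affine on $F$ near $q$. This shows that the locally defined maps $\pi_{T(p)}\circ a$ differ on overlaps by locally affine maps. Since $F$ is simply connected, we can add affine maps to them so that they fit together into a map $\beta$.

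The derivative of $\beta$ along a geodesic of $F$ jumps by the bends of that geodesic. So convexity follows from Lemma~\ref{lem:bend}(i,ii).
\end{proof}

\section{Flats}
\label{sec:planes}

The \emph{support} of a subset $F$ of a $K$-complex is $U(F)=\bigcup_{p\in F}T(p)$. We denote by $U^\infty(F)$ the union of its nonspherical components.

\begin{lem}
\label{lem:support}
Let $F$ be a $1$-flat or a $2$-flat in a $K$-complex. Then $\beta$ is not affine on any line of $F$, and $U^\infty(F)=\{s\in S:\beta_s\text{ is not affine}\}$.
\end{lem}

\begin{proof}
If all the bends of a line vanish, then $T(p)$ has a constant value $T$ along it, so the line lies in a connected component of $a^{-1}(V_T)$. This is impossible: such a component is bounded, since its copies of $K\cap V_T$ share a point over $\rho_T$.

Let $U'$ be the set of $s$ with $\beta_s$ not affine. It is the union of the supports of the bends $\nu$ of the lines in $F$, so $U'\subseteq U(F)$. If $\nu'$ is the restriction of $\nu$ to a component of its support, then $B(\nu',\nu')=B(\nu,\nu')\leq0$. So no component of $U'$ is spherical.

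Let $s\in U(F)-U'$. By Lemma~\ref{lem:bend}(iii), the bounded function $a_s$ is concave on $F$, hence constant. Thus $s\in T(p)$ for all $p\in F$, which shows that $U(F)-U'$ is spherical. It also shows that each bend satisfies $B(\nu,e_s)=0$. Since $\nu_s=0$, the element $s$ is adjacent to no element of $\supp\nu$. Hence $s\in (U')^\perp$.
\end{proof}

\begin{rem}
\label{rem:direction}
Let $\phi$ be a continuous convex function on a strip or a plane, and suppose that it is affine, with slope $c$, on a line $p_0+\R u$. Then for all $p$ and $t$ we have
$$\phi(p+tu)=\lim_{\varepsilon\to0^+}\phi\big((1-\varepsilon)p+\varepsilon(p_0+\tfrac{t}{\varepsilon}u)\big)\leq\phi(p)+ct.$$
Applying this also to $p+tu$ and $-t$ gives equality. We then say that $\phi$ is \emph{affine in direction $u$}. If this holds for two independent directions, then $\phi$ is affine.
\end{rem}

\begin{lem}
\label{lem:parallel}
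Suppose that $\Phi$ is $\CAT$. Let $\ell\subseteq\Phi_{U(\ell)}$ be a geodesic line and let $U=U^\infty(\ell)$. Then each line $\ell'$ parallel to $\ell$ lies in $\Phi_{U\cup U^\perp}$ and satisfies $U^\infty(\ell')=U$.
\end{lem}

\begin{proof}
The two lines bound a flat strip $F$ \cite[Thm~II.2.13]{BH}. By Remark~\ref{rem:direction}, if $\beta_s$ is affine on one line of $F$, then it is affine on all of them. So by Lemma~\ref{lem:support} all these lines have the same $U^\infty$. Thus $F$ is a connected subset of $a^{-1}(V_{U\cup U^\perp})$ containing $\ell$.
\end{proof}

The next statement involves no curvature assumption.

\begin{prop}
\label{prop:plane}
If the support of a $2$-flat $F$ in a $K$-complex is irreducible, then it is Euclidean.
\end{prop}

We will deduce it from the following constraint.

\begin{lem}
\label{lem:gauss}
Let $F$ be a $2$-flat and let $s\in S$. If neither $\beta_s$ nor $\eta_s$ is affine, then they are affine in a common direction.
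\end{lem}

\begin{proof}
Let $\Gamma,\Gamma'\subset F$ be the sets of points near which $\beta_s$, respectively $\eta_s$, is not affine. They are nonempty, closed, locally finite graphs.

\smallskip
\noindent\textbf{Step 1.} \emph{Near each $p\in\Gamma\cap\Gamma'$, the two graphs coincide with a line through $p$.}
\smallskip

Identify $(F,p)$ with $(\R^2,0)$. Near $0$, the map $b=\pi_{T(p)}\circ a$ is given on successive sectors, taken counterclockwise, by linear maps $L_i\colon\R^2\to V$. A segment crossing from one sector to the next projects to $C_{T(p)}$ with constant speed. So the form $q(u,u')=B(L_iu,L_iu')$ does not depend on $i$.

For $r\in S$, let $\phi_r^i,\psi_r^i\in\R^2$ be the gradients of $b_r$ and $-B(b,e_r)$ on the $i$-th sector. By Lemma~\ref{lem:potential}, these two homogeneous functions are convex. So they are the support functions of possibly degenerate convex polygons $P_r,Q_r$, with successive vertices $\phi_r^i$ and $\psi_r^i$. The mixed area
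$$\mu_r=\area(P_r+Q_r)-\area P_r-\area Q_r=\tfrac12\sum_i\big(\det(\phi^i_r,\psi_r^{i+1})+\det(\psi_r^i,\phi_r^{i+1})\big)$$
is nonnegative and monotone in both polygons \cite[\S5.1]{Sch}. In particular it is positive if $P_r$ and $Q_r$ contain nonparallel segments.

Fix $i$ and take a positive orthonormal basis $u,u'$ with $u$ on the ray between the sectors $i$ and $i+1$. Then $L_iu=L_{i+1}u$, so
$$\sum_{r\in S}\det(\phi_r^i,\psi_r^{i+1})=B(L_iu',L_{i+1}u)-B(L_iu,L_{i+1}u')=q(u',u)-q(u,u')=0.$$
In the same way $\sum_r\det(\psi_r^i,\phi_r^{i+1})=0$. Hence $\sum_r\mu_r=0$, and so $\mu_s=0$. Since $p\in\Gamma\cap\Gamma'$, neither $P_s$ nor $Q_s$ is a point. So they are parallel segments, which proves Step~1.

\smallskip
\noindent\textbf{Step 2.} \emph{There is a line on which both $\beta_s$ and $\eta_s$ are affine.}
\smallskip

Suppose that $\Gamma$ and $\Gamma'$ meet, and let $\ell$ be a line given by Step~1. The set of points of $\ell$ near which both graphs coincide with $\ell$ is open. By Step~1 it is also closed. So it is all of $\ell$, and both functions are affine on $\ell$.

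Suppose now that the graphs are disjoint. A connected component $\Gamma_0$ of $\Gamma$ then lies in the set where $\eta_s$ agrees with one of its supporting affine functions. This set is closed, convex and different from $F$, so $\Gamma_0$ misses an open half-plane. As in Lemma~\ref{lem:potential}, there is a function $\phi$ on $F$ that is locally affine outside $\Gamma_0$ and differs from $\beta_s$ by an affine function near each point of $\Gamma_0$. It is convex, and affine on a half-plane. By Remark~\ref{rem:direction}, the connected graph $\Gamma_0$ is then a line, on which $\phi$ is affine. Both $\beta_s$ and $\eta_s$ are affine on this line.

\smallskip
The lemma follows from Step~2 and Remark~\ref{rem:direction}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Let $U=U(F)$. By Lemma~\ref{lem:support}, the set $U^\infty(F)$ is nonempty. So it equals $U$, and no $\beta_s$ with $s\in U$ is affine. If $\eta_s$ is affine for all $s\in U$, then any nonzero bend is a nonnegative vector in $V_U\cap V^U$, and $U$ is Euclidean.

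Otherwise, by Lemma~\ref{lem:gauss}, some $\beta_s$ with $s\in U$ is affine in a direction $u$. Consider any $t\in U$ with $\beta_t$ affine in direction $u$. This is the only direction in which $\beta_t$ is affine, so by Lemma~\ref{lem:gauss} the function $\eta_t$ is affine in direction $u$ as well. Hence so is
$$\beta_t+\eta_t=\sum_{r\neq t}\cos\big(\tfrac{\pi}{m_{rt}}\big)\beta_r.$$
All the summands are convex, so $\beta_r$ is affine in direction $u$ for each $r$ adjacent to $t$. Since $U$ is irreducible, this extends to all $r\in U$. The remaining $\beta_r$ are affine. Thus $\beta$ is affine on a line, contradicting Lemma~\ref{lem:support}.
\end{proof}

\section{Centralisers}
\label{sec:cent}

Since $\Phi$ is not locally compact, we will take limits of wide strips in a larger complex.

\begin{lem}
\label{lem:ultra}
Let $\omega$ be a nonprincipal ultrafilter. The $\omega$-limit of the constant sequence of pointed spaces $(\Phi,[1,0])$ is a $K$-complex, with projection $a((p_i))=\lim_\omega a(p_i)$.
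\end{lem}

\begin{proof}
For spherical $T$, let $G_T$ be the ultrapower of $A_T$. Let $G$ be the subgroup of the ultrapower of $A_S$ that they generate, and let $X$ be the associated $K$-complex. By \eqref{eq:dist}, the map $[(g_i),a]\mapsto([g_i,a])$ from $X$ to the $\omega$-limit is $1$-Lipschitz.

Bounded distances in $\Phi$ are realised in \eqref{eq:dist} by sequences $a^0_i,\ldots,a^N_i$ with $N$ independent of $i$. As $K$ is compact, the limits $a^j=\lim_\omega a^j_i$ exist, and $J(a^j_i)\subseteq J(a^j)$ for $\omega$-almost all $i$. So the sequence $a^0,\ldots,a^N$ can be used in \eqref{eq:dist} for $X$, and our map preserves distances. The same argument shows that $(g_i)\in G$ for each bounded sequence $([g_i,a_i])$. So the map is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centraliser} when $\Phi$ is $\CAT$]
(i) If $g$ fixes a point, then we take $U=\emptyset$. Otherwise let $\ell$ be an axis of $g$. After a conjugation we have $\ell\subseteq\Phi_{U(\ell)}$, and so $g\in A_{U(\ell)}$. Let $U_1,\ldots,U_k$ be the components of $U=U^\infty(\ell)$. The set $U_0=U(\ell)-U$ is spherical and lies in $U^\perp$. Write $g=g_0g_1\cdots g_k$ with $g_i\in A_{U_i}$. If $h$ commutes with $g$, then $h\ell$ is parallel to $\ell$, so $h\in A_{U\cup U^\perp}$ by Lemma~\ref{lem:parallel}. This gives the product formula.

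For $i\geq1$, the projection $\ell_i$ of $\ell$ to $\Phi_{U_i}$ has nonspherical support $U_i$. So it is not a point, and it is an axis of $g_i$. If $g_i\in hA_Yh^{-1}$, then $g_i$ also has an axis in the convex subcomplex $h\Phi_Y$. That axis is parallel to $\ell_i$, so $U_i\subseteq Y$ by Lemma~\ref{lem:parallel}. Thus $g_i$ is essential in $A_{U_i}$.

(ii) Being essential, $g$ has no fixed point. Let $\tau$ be its translation length. Its axes fill a closed convex set $M\times\R$, and $Z_S(g)$ preserves this splitting and acts on $\R$ by translations \cite[Thm~II.6.8]{BH}. For each $s\in S$, each segment of length $\tau$ in an axis contains a point $p$ with $s\in J(p)$. Indeed, otherwise the chambers along the segment would exhibit a conjugate of $g$ as a product of elements of $A_{S-\{s\}}$. At such a point $a_s\geq1$.

Suppose that $M$ is unbounded. Then for each $i$ there is a flat strip $[-i,i]\times\R$ made of axes. Move it by an element of $A_S$ so that $(0,0)$ lies in the base chamber. By Lemma~\ref{lem:ultra}, the $\omega$-limit of these strips is a $2$-flat in a $K$-complex. Each $a_s$ takes a value $\geq1$ on its segment $\{0\}\times[0,\tau]$, so its support is $S$. This contradicts Proposition~\ref{prop:plane}.

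Thus $M$ is bounded, and $Z_S(g)$ fixes its circumcentre. So $Z_S(g)$ acts by translations on an axis $\ell$ of $g$. Since orbits are discrete, these translations form an infinite cyclic group. By Lemma~\ref{lem:fix}, we can take for $P$ the pointwise stabiliser of $\ell$.
\end{proof}

\section{Infinite exponents}
\label{sec:infty}

If $m_{st}=\infty$, then $A_S$ is the amalgam of $A_{S-\{s\}}$ and $A_{S-\{t\}}$ over $A_{S-\{s,t\}}$. We denote its Bass--Serre tree by $\Psi$ and the base edge by $\epsilon$. Each generator fixes an endpoint of $\epsilon$, so $\Psi_Y=A_Y\epsilon$ is a subtree for each $Y\subseteq S$.

We first need to control normalisers. Statements of the following kind were proved by Godelle in type FC and for $\CAT$ Deligne complexes \cite{G1,G2}.

\begin{prop}
\label{prop:normaliser}
Assume $(*)$. Let $T,Y\subseteq S$, with $T$ irreducible and nonspherical. If $A_T\subseteq gA_Yg^{-1}$, then $g\in A_{T^\perp}A_Y$.
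\end{prop}

The proof uses a lemma valid in all Artin groups.

\begin{lem}
\label{lem:retraction}
Let $Q,Y\subseteq S$, $g\in A_Q$ and $r\in S-Q$. If $g^{-1}rg\in A_Y$, then $g\in A_{Q'}A_Y$ for $Q'=Q\cap\{r\}^\perp$.
\end{lem}

\begin{proof}
We use the retraction $\theta\colon A_S\to A_Q$ of \cite{CP} and \cite[\S2]{BP}, which is the following map of sets. For $w\in W_S$, let $v(w)\in W_Q$ be such that $v(w)^{-1}w$ is the shortest element of $W_Qw$. Given a word $s_1^{\varepsilon_1}\cdots s_N^{\varepsilon_N}$ with $\varepsilon_j=\pm1$, each $z_j=v(s_1\cdots s_{j-1})^{-1}v(s_1\cdots s_j)$ lies in $Q\cup\{1\}$. The element $z_1^{\varepsilon_1}\cdots z_N^{\varepsilon_N}\in A_Q$ depends only on the element of $A_S$ represented by the word, and it is its image under $\theta$.

Write $rg=gy$ with $y\in A_Y$. The map $v$ is $W_Q$-equivariant and sends $W_Y$ into $W_Y$. Hence $\theta(gy)\in gA_Y$. It remains to prove $\theta(rg)\in A_{Q'}$, for which it suffices to show that $v(rw)\in W_{Q'}$ for all $w\in W_Q$.

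Write $w=w_1w_2$, where $w_1\in W_{Q'}$ and $w_2$ is shortest in $W_{Q'}w$. Then $rw=w_1rw_2$. Suppose that left multiplication by some $z\in Q$ shortens $rw_2$. So does left multiplication by $r$. Hence $m_{rz}<\infty$ and $rw_2$ has a reduced expression starting with the alternating word $rz\cdots$ of length $m_{rz}$. As $w_2\in W_Q$, this forces $m_{rz}=2$. Then $z\in Q'$ shortens $w_2$, a contradiction. Thus $v(rw)=w_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normaliser}]
We use induction on $|S|$. We are free to multiply $g$ by $A_{T^\perp}$ on the left and by $A_Y$ on the right. If $S$ is reducible, then we pass to its component containing $T$. If $S$ is Euclidean, then $Y=S$, because $Y$ cannot be spherical. So let $S$ be indefinite.

\smallskip
\noindent\textbf{Case 1.} All the exponents are finite.
\smallskip

Then $\Phi$ is $\CAT$. Let $h$ be the product of the elements of $T$ in some order. Its image lies in no proper parabolic subgroup of $W_T$ \cite{P}. So $h$ is essential in $A_T$ and has an axis in $\Phi_T$ with support $T$. It also has an axis in $g\Phi_Y$. By Lemma~\ref{lem:parallel}, we have $T\subseteq Y$, and $g\Phi_Y$ meets $\Phi_{T\cup T^\perp}$. Hence $g\in A_{T^\perp}A_TA_Y=A_{T^\perp}A_Y$.

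\smallskip
\noindent\textbf{Case 2.} There are $s,t$ with $m_{st}=\infty$ and $s\notin T$.
\smallskip

The group $A_T$ fixes an endpoint of $\epsilon$ and preserves $g\Psi_Y$, so it fixes the shortest path between them. We claim that each vertex of this path has the form $cv$, with $c\in A_{T^\perp}$ and $v$ an endpoint of $\epsilon$. Indeed, consider such a vertex $cv$, and let $A_{S'}$ be the stabiliser of $v$. Then $T\subseteq S'$. The next edge is $ch\epsilon$, where $h\in A_{S'}$ and $A_T\subseteq hA_{S-\{s,t\}}h^{-1}$. By the induction hypothesis for $S'$ we can choose $h\in A_{T^\perp}$, which justifies the claim.

The last vertex gives $cv=gyv$ for some $y\in A_Y$. Replacing $g$ by $c^{-1}gy$, we can assume $g\in A_{S'}$. Then $A_T\subseteq gA_{Y\cap S'}g^{-1}$, and we apply the induction hypothesis again.

\smallskip
\noindent\textbf{Case 3.} There are $s,t\in T$ with $m_{st}=\infty$.
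\smallskip

The element $st$ has an axis in $\Psi$ containing $\epsilon$. This axis lies in the invariant subtree $g\Psi_Y$, so we can assume $g\in A_{Q_0}$ for $Q_0=S-\{s,t\}$. Enumerate $T$ as $r_1=s,r_2,r_3,\ldots$ so that each $r_j$ with $j>1$ is adjacent to an earlier element. Put $Q_j=Q_{j-1}\cap\{r_j\}^\perp$. Then $r_j\notin Q_{j-1}$, so Lemma~\ref{lem:retraction} allows us to move $g$ successively into each $A_{Q_j}$. The last of these groups lies in $A_{T^\perp}$.
\end{proof}

In the rest of this section we use that, in any Artin group, the intersection of any family of parabolic subgroups is parabolic \cite[Thm~1.1 and Cor~1.2]{O}.

\begin{proof}[Proof of Theorem~\ref{thm:centraliser}]
If $T$ is a nonspherical component of $Y$, then $Y\subseteq T\cup T^\perp$. So by Proposition~\ref{prop:normaliser} the normaliser of $A_Y$ lies in $A_{T\cup T^\perp}$.

(i) After a conjugation, the smallest parabolic subgroup containing $g$ is some $A_Y$. Let $U_1,\ldots,U_k$ be the nonspherical components of $Y$, let $U$ be their union, and let $U_0=Y-U$. Write $g=g_0g_1\cdots g_k$ with $g_i\in A_{U_i}$. By minimality, $g_i$ is essential for $i\geq1$. The group $Z_S(g)$ normalises $A_Y$, so it lies in $\bigcap_{i\geq1} A_{U_i\cup U_i^\perp}=A_{U\cup U^\perp}$. This gives the product formula.

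(ii) By Section~\ref{sec:cent}, we can assume that some $m_{st}$ is infinite. Being essential, $g$ fixes no vertex of $\Psi$. So it has a unique axis in $\Psi$, on which $Z_S(g)$ acts by translations. The pointwise stabiliser $P$ of that axis is a proper parabolic subgroup normalised by $Z_S(g)$. If $P$ were not spherical, then its normaliser would lie in a conjugate of $A_{T\cup T^\perp}$ with $\emptyset\neq T\subsetneq S$. Since $S$ is irreducible, $g$ would not be essential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Let $H\subseteq A_S$ be abelian. We use induction on $|S|$. If $S$ is reducible, then we apply the induction hypothesis to the projections of $H$ to the factors. It also applies if $H$ lies in a proper parabolic subgroup. So we can assume that $S$ is indefinite and that $H$ lies in no such subgroup.

We claim that some $g\in H$ lies in no spherical parabolic subgroup. Suppose otherwise, and let $H$ act on $\Phi$ if $\Phi$ is $\CAT$, and on a tree $\Psi$ if not. Each element of $H$ fixes a point. Since $H$ is abelian, each finitely generated $H'\subseteq H$ has a nonempty fixed-point set. By Lemma~\ref{lem:fix} or \cite{O}, respectively, the pointwise stabiliser of this set is a proper parabolic subgroup. It contains $H'$ and increases with $H'$. By the bound on chains, one of these subgroups contains $H$, a contradiction.

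For such $g$, the set $U$ in Theorem~\ref{thm:centraliser}(i) is nonempty, and $H\subseteq Z_S(g)$ is conjugate into $A_{U\cup U^\perp}$. So $U=S$ and $g$ is essential. Let $P$ be as in Theorem~\ref{thm:centraliser}(ii). Then $H$ normalises $P$, and $H/(H\cap P)$ is infinite cyclic. Hence $H=(H\cap P)\times\langle h\rangle$ for some $h$.
\end{proof}

\section{Classification}
\label{sec:class}

Until the proof of Theorem~\ref{thm:flats}, let $S$ be Euclidean with $|S|=n+1\geq3$, and let $R,\Pi,\Lambda$ be as in the introduction. Then $\Sigma$ is the Euclidean space $\R^n$, cut into chambers by the \emph{walls} $\{\alpha=j\}$ for $\alpha\in R$, $j\in\Z$. The base chamber $K$ is the simplex on which $0\leq\alpha\leq1$ for all positive $\alpha$.

We will use the girth lemma of Martin and Przytycki \cite[Lem~3.1 and Rm~3.2]{MP}. It concerns a product of $2m$ nonzero powers of $s$ and $t$ taken alternately, where $m=m_{st}<\infty$. For $m=2$, such a product is trivial exactly when its sequence of exponents has the form $(k,l,-k,-l)$. For $m\geq3$, it is trivial exactly when that sequence is, up to a cyclic permutation, of the form
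\begin{equation}
\label{eq:girth}
(k,\underbrace{1,\ldots,1}_{m-1},-k,\underbrace{-1,\ldots,-1}_{m-1}).
\end{equation}

\begin{defin}
A \emph{labelling} is a family of functions $\kappa_\alpha\colon\Z\to\Z-\{0\}$, for $\alpha\in R$, with $\kappa_{-\alpha}(-j)=-\kappa_\alpha(j)$. It assigns a word to each gallery: we write $s^{\kappa_\alpha(j)}$ on crossing the wall $\{\alpha=j\}$ through a facet of type $s$ in the direction of increasing $\alpha$. The labelling is \emph{admissible} if the exponents have the form \eqref{eq:girth} around each codimension two face lying in $m\geq3$ walls. It is \emph{periodic} if each $\kappa_\alpha$ is.
\end{defin}

For admissible $\kappa$, the word of a gallery from $K$ to a chamber $C$ represents an element $f_\kappa(C)\in A_S$ depending only on $C$. Sending $C$ to $f_\kappa(C)K$ defines a $1$-Lipschitz map $\Sigma\to\Phi$. We denote its image by $F_\kappa$.

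\begin{lem}
\label{lem:label}
This map is an isometric embedding. Each $n$-flat of $\Phi$ is a translate of some $F_\kappa$.
\end{lem}

\begin{proof}
Consider the Hecke algebra of $W_S$ over $\mathbb Q$, with basis $(\mathsf T_w)$ and relations $(\mathsf T_s-2)(\mathsf T_s+1)=0$. Map $A_S$ to its units by $s\mapsto \mathsf T_s$. For $k\neq0$, the element $s^k$ maps to $c+c'\mathsf T_s$ with $c'=\frac{2^k-(-1)^k}{3}\neq0$. Using a minimal gallery, we see that the image of $f_\kappa(wK)^{-1}f_\kappa(w'K)$ has a nonzero coefficient at $\mathsf T_{w^{-1}w'}$. On the other hand, a product $A_{J_0}\cdots A_{J_N}$ maps into the span of the $\mathsf T_v$ with $v\in W_{J_0}\cdots W_{J_N}$. So any sequence allowed in \eqref{eq:dist} for the images of two points of $\Sigma$ is allowed for the points themselves. Hence our map does not decrease distances.

Let $F$ be an $n$-flat. Its intersection with the interior of a chamber is open and closed in that interior. The chambers contained in $F$ have dense union in $F$, since the rest of $F$ lies in an $(n-1)$-dimensional complex. They form a locally finite family by a volume count, so they tile $F$. Two of them sharing a facet are mirror images, with matching types. So there is a type-preserving isometry $\Sigma\to F$.

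Crossing a facet of type $s$ leads from a chamber $gK$ to some $gs^kK$ with $k\neq0$. By the girth lemma, two neighbouring facets in a wall give the same $k$ when crossed in the same direction. So these exponents form a labelling, which is admissible by the girth lemma again.
\end{proof}

\begin{prop}
\label{prop:label}
A periodic labelling $\kappa$ is admissible if and only if there is a positive system $R^+\subset R$, with a set $I$ of pairwise orthogonal simple roots, such that $\kappa_\alpha\equiv1$ for all $\alpha\in R^+-I$.
\end{prop}

\begin{proof}
Suppose that $R^+$ and $I$ exist. The roots of the walls through a codimension two face form a root system $R'$ of rank two. The elements of $I\cap R'$ are simple in $R^+\cap R'$, so for $m\geq3$ there is at most one of them. This gives \eqref{eq:girth}.

Conversely, let $\kappa$ be admissible. Call $\alpha$ \emph{exceptional} if $\kappa_\alpha$ is neither constantly $1$ nor constantly $-1$. Changing the labels of absolute value greater than $1$ preserves admissibility. In each family of parallel walls, replace such labels alternately by $1$ and $-1$. This preserves periodicity and the set of exceptional roots, and does not affect the other roots. So we can assume that all the labels are $\pm1$. We orient each wall in the direction in which crossing it gives the exponent $1$. Let $\mathcal N$ be the set of roots $\alpha$ for which $\kappa_\alpha$ takes the value $1$. Then $\mathcal N\cup-\mathcal N=R$, and $\mathcal N\cap-\mathcal N$ is the set of exceptional roots.

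\smallskip
\noindent\textbf{Step 1.} \emph{If $n=2$, then the three walls of a chamber never all point outwards, nor all inwards.}
\smallskip

This is the argument of \cite[Lem~4.6]{MP}. Suppose that the walls of $C$ point outwards. We show that the walls of each chamber $C'$ point away from $C$, by induction on the gallery distance. Let $C'\neq C$, and pick a wall of $C'$ separating it from $C$. It meets any other given wall of $C'$ in a vertex $v$. The chamber $C''$ at $v$ closest to $C$ is closer than $C'$, and it lies on the same side as $C$ of all the walls through $v$. By induction, its two walls through $v$ point away from it. By admissibility, so do all the walls through $v$, which completes the induction.

By periodicity there is a second chamber like $C$. A wall separating the two gives a contradiction. The inward case follows by reversing all the orientations.

\smallskip
\noindent\textbf{Step 2.} \emph{No three roots in $\mathcal N$ have sum zero.}
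\smallskip

Three such roots span a plane, which meets $R$ in an irreducible root system of rank two. The restriction of $\kappa$ to that system is admissible and periodic, so we can assume $n=2$. Choose three walls oriented by our three roots. They are not concurrent, since the walls through a vertex all point towards a common chamber. So they bound a triangle, and they all point outwards or all inwards. Define the height of a chamber $C$ as the exponent sum of $f_\kappa(C)$. A lowest, respectively highest, chamber in the triangle contradicts Step~1.

\smallskip
Now choose $R^+\subseteq\mathcal N$ containing exactly one root from each opposite pair. If $\alpha,\alpha'\in R^+$ and $\alpha+\alpha'$ is a root, then $-(\alpha+\alpha')\notin\mathcal N$ by Step~2. So $\alpha+\alpha'$ lies in $R^+$ and is not exceptional. Hence $R^+$ is a positive system \cite[Ch.~VI, \S1.7]{Bou}, and the set $I$ of its exceptional roots consists of simple roots. If distinct $\alpha,\alpha'\in I$ were not orthogonal, then $\alpha+\alpha'$ would be a root. Since $\pm\alpha,\pm\alpha'\in\mathcal N$, by Step~2 neither this root nor its opposite would lie in $\mathcal N$, a contradiction.
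\end{proof}

\begin{lem}
\label{lem:group}
Let $\kappa$ be periodic and as in Proposition~\ref{prop:label}, where $R^+$ has simple roots $\Pi$. Then $H(I,\kappa)$ is the group of all the elements of $A_S$ acting on $F_\kappa$ by translations. It is isomorphic to $\Z^n$ and acts properly.
\end{lem}

\begin{proof}
Let $f$ be the map on chambers associated with the labelling that equals $1$ for all the positive roots. This labelling is $\Lambda$-invariant, so $f(C+\lambda)=f(K+\lambda)f(C)$ for $\lambda\in\Lambda$. For dominant $\lambda$, a minimal gallery from $K$ to $K+\lambda$ crosses all its walls positively. Hence $f(K+\lambda)=x^\lambda$ for all $\lambda\in\Lambda$.

For $\alpha\in\Pi$, let $\sigma_{\alpha,j}$ be the reflection in $\{\alpha=j\}$. Its linear part permutes $R^+-\{\alpha\}$. So it preserves the words of the galleries in the slab $\{j-1\leq\alpha\leq j\}$. Hence $f(\sigma_{\alpha,j}C)f(C)^{-1}$ is the same for all the chambers $C$ in that slab. These elements satisfy the recursion defining $r_{\alpha,j}$, because $f(s_\alpha K)=s_\alpha^{-1}$ and $\sigma_{\alpha,j+1}\sigma_{\alpha,j}$ is the translation by $\alpha^\vee$. Thus
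$$f(\sigma_{\alpha,j}C)=r_{\alpha,j}f(C)$$
for $C$ in the slab. For orthogonal $\alpha,\alpha'\in\Pi$, we can apply the commuting reflections $\sigma_{\alpha,j},\sigma_{\alpha',j'}$ to a chamber lying in both slabs. This shows that $r_{\alpha,j}$ and $r_{\alpha',j'}$ commute.

Let $j_\alpha(C)$ be the integer part of $\alpha$ on the interior of $C$. We claim that
$$f_\kappa(C)=\Big(\prod_{\alpha\in I}u_{\alpha,j_\alpha(C)}\Big)f(C).$$
This is true for $C=K$. Suppose that we pass from $C$ to $C'$ through a facet of type $s$ in $\{\alpha=j\}$, with $\alpha\in R^+$ increasing. If $\alpha\notin I$, then both sides get multiplied on the right by $s$. If $\alpha\in I$, then $f(C')=f(C)s=r_{\alpha,j}f(C)$. So the right-hand side gets multiplied by $f(C)^{-1}r_{\alpha,j}^{\,\kappa_\alpha(j)-1}f(C')=s^{\kappa_\alpha(j)}$, as does the left-hand side. This proves the claim.

An element of $A_S$ translating $F_\kappa$ preserves types and exponents. So its translation vector $\lambda$ lies in the finite index subgroup of $\Lambda$ preserving $\kappa$. Conversely, for each such $\lambda$ we have $f_\kappa(C+\lambda)=f_\kappa(K+\lambda)f_\kappa(C)$. Thus $f_\kappa(K+\lambda)$ translates $F_\kappa$ by $\lambda$, and it is the only element doing so, since chambers have trivial stabilisers. By the claim, these elements form $H(I,\kappa)$.
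\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
The converse assertion follows from Lemma~\ref{lem:label}, Proposition~\ref{prop:label} and Lemma~\ref{lem:group}.

Now let $A_S$ be arbitrary, and let $H\cong\Z^n$ act properly on an $n$-flat $F$. The action is cocompact, so by Bieberbach's theorem $H$ contains a lattice of translations. Being abelian, $H$ consists of translations. Let $U=U(F)$, with components $U_i$. After a conjugation we have $F\subseteq\Phi_U=\prod_i\Phi_{U_i}$ and $H\subseteq\prod_iA_{U_i}$. Note that $F$ is also a flat for the path metric of $\Phi_U$. Let $F_i$ and $H_i$ be the projections of $F$ and $H$ to the factors.

Each point of an open dense subset of $F$ has a neighbourhood in $F$ lying in a single open cell. On such a neighbourhood, the metric of $\Phi_{U_i}$ pulls back to a constant positive semidefinite quadratic form. Lines of $F$ project to geodesics of constant speed. Considering the lines through two such neighbourhoods, we see that the form $q_i$ is the same for all of them. By continuity, the projections of any $p,p'\in F$ are at distance $q_i(p-p')^{1/2}$. So $F_i$ is a flat, of some dimension $n_i$, on which $H_i$ acts cocompactly by translations.

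We have $n\leq\sum n_i\leq\sum\dim\Phi_{U_i}\leq n$, so $n_i=\dim\Phi_{U_i}\geq 1$. Hence $F_i$ meets the interior of a top-dimensional cell, whose points have trivial stabilisers. Since orbits are discrete, $H_i\cong\Z^{n_i}$ acts properly on $F_i$. If $n_i=1$, then all the exponents in $U_i$ are infinite, and we are in Case~(a).

If $n_i\geq2$, then choose a plane in $F_i$ with dense image in the torus $F_i/H_i$. The sets $\{a_s>0\}$ are open and invariant, so this plane has the same support as $F_i$, namely $U_i$. By Proposition~\ref{prop:plane}, $U_i$ is Euclidean. By Lemma~\ref{lem:label}, $F_i$ is a translate of some $F_\kappa$. The labelling $\kappa$ is periodic because of the action of $H_i$. Composing the isometry $\Sigma\to F_i$ with an element of the finite Weyl group, we can assume that the positive system in Proposition~\ref{prop:label} has simple roots $\Pi$. By Lemma~\ref{lem:group}, $H_i$ is then conjugate in $A_{U_i}$ into $H(I,\kappa)$, and we are in Case~(b).
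\end{proof}

\begin{rem}
\label{rem:two}
If $R$ has rank two, then $|I|\leq1$, and we can take $I=\{\alpha\}$ by allowing $\kappa_\alpha\equiv1$. Up to symmetry there is one choice of $\alpha$ in type $A_2$, and there are two in each of the types $B_2$ and $G_2$. These account for the five families (b)--(f) of \cite[Thm~B]{MP}. The first generator of each family corresponds to $x^\lambda$, where $\lambda\in\Lambda$ is the primitive dominant vector with $\alpha(\lambda)=0$. In higher rank $I$ can have several elements, and each carries its own periodic sequence of exponents.
\end{rem}

\end{document}
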